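# Short proofs of the Stinga–Torrea extension theorem and Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two main theorems of Stinga and Torrea. The extension theorem for $L^\sigma$ follows from writing one integral in three ways and differentiating it once. The Harnack inequality for $(-\Delta+|x|^2)^\sigma$ follows from evaluating the equation at two points. Neither proof uses Bessel functions or the theory of degenerate elliptic equations.

## 1. Results and earlier proofs

Throughout, $0<\sigma<1$.

**Theorem 1 (extension).** *Let $L\ge0$ be a self-adjoint operator on a Hilbert space $X$, and let $T_t=e^{-tL}$. For $f\in X$ and $y>0$ put*
$$
u(y)=\frac{y^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty e^{-y^2/4t}\,T_tf\,\frac{dt}{t^{1+\sigma}}
=\frac1{\Gamma(\sigma)}\int_0^\infty e^{-r}\,T_{y^2/4r}f\,\frac{dr}{r^{1-\sigma}}. \tag{1}
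$$
*The following statements hold, with all limits in the norm of $X$.*

*(a) The function $u$ is smooth on $(0,\infty)$, takes values in $\operatorname{Dom}L$, and satisfies*
$$u''+\frac{1-2\sigma}{y}u'=Lu,\qquad \lim_{y\to0^+}u(y)=f.$$

*(b) If $f\in\operatorname{Dom}L^\sigma$, then*
$$
\lim_{y\to0^+}\frac{u(y)-f}{y^{2\sigma}}=\frac1{2\sigma}\lim_{y\to0^+}y^{1-2\sigma}u'(y)=\frac{\Gamma(-\sigma)}{4^\sigma\Gamma(\sigma)}L^\sigma f .
$$
*Conversely, if the second limit exists, then $f\in\operatorname{Dom}L^\sigma$.*

*(c) If $f\in\operatorname{Dom}L^\sigma$ and $\Pi$ is the orthogonal projection onto $\ker L$, then*
$$
u(y)=\Pi f+\frac1{\Gamma(\sigma)}\lim_{N\to\infty}\int_0^N e^{-y^2/4t}\,T_tL^\sigma f\,\frac{dt}{t^{1-\sigma}} .
$$

For $X=L^2(\Omega,d\eta)$ this gives [ST, Theorem 1.1], with one necessary correction. The term $\Pi f$ is omitted there. It vanishes when $L$ is injective, but if $Lf=0$ then $u\equiv f$, while the integral in (c) is zero.

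For the second theorem let $H=-\Delta+|x|^2$ on $\mathbb R^n$, and write $T_tf(x)=\int G_t(x,z)f(z)\,dz$, where $G$ is the heat kernel of $H$.

**Theorem 2 (Harnack).** *Let $x_0\in\mathbb R^n$ and $R>0$. There is $C=C(n,\sigma,x_0,R)$ such that*
$$\sup_{B_{R/2}(x_0)}f\le C\inf_{B_{R/2}(x_0)}f$$
*for every measurable $f:\mathbb R^n\to[0,\infty)$ that satisfies either of the following conditions.*

*(i) $f$ is a tempered distribution, $f$ is $C^2$ in $B_R(x_0)$, and $H^\sigma f=0$ in $B_R(x_0)$.*

*(ii) $f$ is continuous in $B_R(x_0)$, and*
$$
\int_0^\infty\big(T_tf(x)-f(x)\big)\frac{dt}{t^{1+\sigma}}=0\qquad\text{for every }x\in B_R(x_0). \tag{2}
$$

Case (i) is [ST, Theorem 1.2]. Equation (2) is the pointwise form of $H^\sigma f=0$. We prove case (ii) in Section 3 and check in Section 4 that (i) implies (ii).

### Earlier proofs

The extension theorem for $L=-\Delta$ is due to Caffarelli and Silvestre [CS1]. The shortest proofs I know for general $L$ follow one of two routes.

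* **Semigroups** ([ST, §2], [GMS], [BS]). One differentiates a kernel twice and integrates by parts to get the equation. Separate arguments give $u(y)\in\operatorname{Dom}L$ and the Neumann limits. Banach space versions are in [GMS], [MS] and [BS].
* **Bessel functions** ([ST, §3] for discrete spectrum; Musina and Nazarov [MN], who also treat higher powers). One defines $u$ through $K_\sigma$ and imports its derivative formula, the symmetry $K_\nu=K_{-\nu}$, and its asymptotics at $0$ and $\infty$. To reach (1) and (c), one also needs an integral representation of $K_\sigma$.

The proofs of Theorem 2 that I know are those of [ST] and, for many more operators, of Stinga and Zhang [SZ]. Both extend $f$, reflect the extension, and show that the result is a weak solution of a degenerate equation. They then invoke Gutiérrez's Harnack inequality [G], which rests on the $A_2$-weighted theory of Fabes, Kenig and Serapioni [FKS].

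### What is new

The contribution lies in the proofs.

**For Theorem 1**, we observe that the derivative of the integral in (c) is, up to a scalar factor, the Poisson integral (1) of $L^\sigma f$ with exponent $1-\sigma$. This one differentiation yields the equation, the domain statements and both Neumann limits.

In Bessel notation the resulting identity is the classical $(z^\sigma K_\sigma)'=-z^\sigma K_{1-\sigma}$. It is used in [ST, §3], and the idea of applying it twice appears in [MN, Lemma 3.1]. The simplification is that the formulas in the statement already prove this identity. This removes both the Bessel theory of the second route and the separate verifications of the first.

**For Theorem 2**, the extension, the reflection and the results of [G] and [FKS] are all replaced by one heat kernel inequality, Lemma 3, which follows from the second derivative test. There is no iteration, covering argument or appeal to another Harnack inequality.

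Three devices in that proof are borrowed:

* Touching from below by a bump function is the proof of the nonlocal weak Harnack inequality in [RS] and [FR, §3.3].
* Touching from above by a barrier that blows up at the boundary comes from Krylov–Safonov theory, as in [CS2].
* Comparing kernels by a shift in time is familiar from the potential theory of subordinate processes; see for example [KSV].

The Harnack theorems of [CS2] and [FR] do not themselves cover $H^\sigma$, whose jump kernel has Gaussian decay and is not even in $z-x$.

## 2. Proof of Theorem 1

**The scalar identity.** Let $0<s<1$, $y>0$ and $\lambda\ge0$. The substitutions $r=y^2/4t$ and $r=\lambda t$ give
$$
\begin{aligned}
p_s(y,\lambda)&:=\int_0^\infty e^{-r-\lambda y^2/4r}\,\frac{dr}{r^{1-s}}\\
&=\Big(\frac y2\Big)^{2s}\int_0^\infty e^{-\lambda t-y^2/4t}\,\frac{dt}{t^{1+s}}\\
&=\lambda^s\int_0^\infty e^{-\lambda t-y^2/4t}\,\frac{dt}{t^{1-s}},
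\end{aligned}\tag{3}
$$
where the last form requires $\lambda>0$.

Differentiating the third integral in $y$ multiplies its integrand by $-y/2t$. This produces the second integral with $1-s$ in place of $s$. So, with $D_s=-(y/2)^{1-2s}\partial_y$,
$$
D_s\,p_s=\lambda^s\,p_{1-s}. \tag{4}
$$
This also holds at $\lambda=0$, because $p_s(y,0)=\Gamma(s)$. Applying (4) twice gives $D_{1-\sigma}D_\sigma\,p_\sigma=\lambda p_\sigma$.

**Passing to operators.** Put $P_s(y)=p_s(y,L)$. By the spectral theorem and Fubini's theorem, $P_s(y)$ is given by the first two integrals in (3), with $T_t$ in place of $e^{-\lambda t}$. In particular, both expressions in (1) equal $P_\sigma(y)f/\Gamma(\sigma)$.

The first integral and dominated convergence give
$$P_s(y)g\to\Gamma(s)g\qquad(y\to0^+,\ g\in X).\tag{5}$$

In the second integral, every $y$-derivative of the weight $(y/2)^{2s}e^{-y^2/4t}t^{-1-s}$ is $O(e^{-c/t}t^{-1-s})$, locally uniformly in $y>0$. Hence $P_s$ is smooth in operator norm, each $\partial_y^jp_s$ is bounded in $\lambda$, and $\partial_y^jP_s(y)=(\partial_y^jp_s)(y,L)$. The spectral theorem therefore turns the two scalar identities into
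$$
D_\sigma P_\sigma=L^\sigma P_{1-\sigma},\qquad D_{1-\sigma}D_\sigma P_\sigma=LP_\sigma . \tag{6}
$$
The right sides are defined on all of $X$ because their symbols are bounded.

**Proof of (a).** Since $D_{1-\sigma}D_\sigma=\partial_y^2+\frac{1-2\sigma}{y}\partial_y$, the second identity in (6) is the equation. The boundary value is (5).

**Proof of (b).** Let $f\in\operatorname{Dom}L^\sigma$. The first identity in (6), together with (5), gives
$$
y^{1-2\sigma}u'(y)=-\frac{2^{1-2\sigma}}{\Gamma(\sigma)}P_{1-\sigma}(y)L^\sigma f\ \longrightarrow\ -\frac{2^{1-2\sigma}\Gamma(1-\sigma)}{\Gamma(\sigma)}L^\sigma f=2\sigma\,\frac{\Gamma(-\sigma)}{4^\sigma\Gamma(\sigma)}L^\sigma f.
$$
The quotient $(u(y)-f)/y^{2\sigma}$ is the average of $\frac1{2\sigma}\xi^{1-2\sigma}u'(\xi)$ against the probability measure $y^{-2\sigma}d(\xi^{2\sigma})$ on $(0,y)$. This gives the other limit.

Conversely, if $y^{1-2\sigma}u'(y)$ converges, then so does $L^\sigma P_{1-\sigma}(y)f$, by (6). Since $L^\sigma$ is closed, (5) gives $f\in\operatorname{Dom}L^\sigma$.

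**Proof of (c).** The integral over $(0,N)$ equals $m_N(L)f$, where $m_N(\lambda)$ is the third expression in (3), with $s=\sigma$, truncated at $t=N$. We have $m_N(0)=0$, and $0\le m_N(\lambda)\uparrow p_\sigma(y,\lambda)\le\Gamma(\sigma)$ for $\lambda>0$. By bounded convergence,
$$m_N(L)f\to P_\sigma(y)f-\Gamma(\sigma)\Pi f=\Gamma(\sigma)\big(u(y)-\Pi f\big).\qquad\blacksquare$$

## 3. Proof of Theorem 2, case (ii)

The only outside input is Mehler's formula [T]:
$$
G_t(x,z)=(2\pi\sinh 2t)^{-n/2}\exp\Big(-\frac{|x-z|^2}{4\tanh t}-\frac{\tanh t}{4}|x+z|^2\Big).
$$
For $t>0$ this kernel is smooth, symmetric and strictly positive, and $(\partial_t+H_z)G=0$. Since $\sinh 2t\ge2t$ and $\tanh t\le t$,
$$
G_t(x,z)\le(4\pi t)^{-n/2}e^{-|x-z|^2/4t}. \tag{7}
$$
Thus $T_t$ is a contraction in the supremum norm. From $T_t\psi-\psi=-\int_0^tT_sH\psi\,ds$ we get
$$
|T_t\psi-\psi|\le t\,\|H\psi\|_\infty\qquad(\psi\in C_c^2(\mathbb R^n)). \tag{8}
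$$

Put $\beta=n+4$ and $d\mu(t)=t^{-1-\sigma}dt$.

**Lemma 3.** *For each ball $B$ there is $C_1=C_1(n,B)>0$ such that, for all $a,b\in\overline B$, $0<\delta\le1$, $t>0$ and $z\in\mathbb R^n$,*
$$
G_t(b,z)\le C_1\delta^{-\beta}\Big(\frac t{t+1}\Big)^2G_{t+1}(a,z)\qquad\text{whenever }\ t+|z-b|^2\ge\delta^2 .
$$

*Proof.* On the paraboloid $t+|z-b|^2=\delta^2$, estimate (7) gives
$$G_t(b,z)\le C_nt^{-n/2}e^{-\delta^2/4t}\le C_n'\,\delta^{-\beta}t^2.$$
There we have $t\le1$ and $\operatorname{dist}(z,B)\le1$, so $(t+1)^{-2}G_{t+1}(a,z)\ge c(n,B)>0$ by compactness. With $C_1=C_n'/c$, the inequality holds on the paraboloid.

Let $w(t,z)$ be the left side minus the right side, on the closed set $\{t\ge0,\ t+|z-b|^2\ge\delta^2\}$. By (7), $w$ extends continuously by $0$ to $t=0$, and $\limsup w\le0$ as $t+|z|\to\infty$. So if $w$ is positive somewhere, it has a positive interior maximum. At that point $\partial_tw-\Delta w+|z|^2w\ge0$. This is impossible, because
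$$
(\partial_t+H_z)w=-C_1\delta^{-\beta}\frac{2t}{(t+1)^3}\,G_{t+1}(a,z)<0 .\qquad\blacksquare
$$

Now let $f$ satisfy (ii). Put $\rho=3R/4$ and $B=B_\rho(x_0)$, so that $f$ is continuous on $\overline B$. The constants $C_0,C_1,C_2,\varepsilon$ below depend only on $n,\sigma,x_0,R$.

**Step 1: touch $f$ from below.** Fix $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{R/2}(x_0)$. Let $m\ge0$ be the largest number with $m\varphi\le f$. Then $m\le\inf_{B_{R/2}(x_0)}f$. By compactness and maximality, $f(a)=m\varphi(a)$ for some $a\in\overline B$. By (8),
$$T_tf(a)-f(a)\ge m\big(T_t\varphi(a)-\varphi(a)\big)\ge-mt\|H\varphi\|_\infty .$$
Equation (2) at $a$ now gives
$$
I:=\int_1^\infty T_tf(a)\,d\mu=\frac{f(a)}\sigma-\int_0^1\big(T_tf(a)-f(a)\big)\,d\mu\le C_0\inf_{B_{R/2}(x_0)}f, \tag{9}
$$
where $C_0=1/\sigma+\|H\varphi\|_\infty/(1-\sigma)$.

**Step 2: touch $f$ from above.** Let $h(x)=1-|x-x_0|^2/\rho^2$, and let $M=\max_{\overline B}h^\beta f$ be attained at $b$. We may assume $M>0$. Then $d=h(b)\in(0,1]$, and
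$$f\le f(b)\,(h/d)^{-\beta}\quad\text{in }B.$$

Fix a nonnegative $F\in C_c^\infty(\mathbb R)$, supported in $(0,\infty)$, with $F(r)=r^{-\beta}$ on $[\frac12,\frac32]$. The function $\psi=F(h/d)$ lies in $C_c^\infty(B)$ and has $\psi(b)=1$. By the chain rule, $\|H\psi\|_\infty\le C_2d^{-2}$.

Choose $0<\varepsilon\le\min(1,\rho/6)$ with $C_2\varepsilon^2\le(1-\sigma)/2$, and put $\delta=\varepsilon d$. If $|z-b|\le\delta$, then $|h(z)-d|\le3\delta/\rho\le d/2$. Hence
$$f\le f(b)\psi\quad\text{on }B_\delta(b).$$

Split $T_tf(b)=\int G_t(b,z)f(z)\,dz$ into two parts.

* The part where $t+|z-b|^2<\delta^2$ is empty if $t\ge\delta^2$. If $t<\delta^2$, then by (8) it is at most $f(b)T_t\psi(b)\le f(b)(1+C_2d^{-2}t)$.
* By Lemma 3, the remaining part is at most $C_1\delta^{-\beta}\big(\frac t{t+1}\big)^2T_{t+1}f(a)$. Since $\big(\frac t{t+1}\big)^2t^{-1-\sigma}\le(t+1)^{-1-\sigma}$, its integral against $\mu$ is at most $C_1\delta^{-\beta}I$.

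Equation (2) at $b$ therefore gives
$$
\begin{aligned}
0&\le f(b)\Big(C_2d^{-2}\int_0^{\delta^2}t\,d\mu-\int_{\delta^2}^\infty d\mu\Big)+C_1\delta^{-\beta}I\\
&=f(b)\,\delta^{-2\sigma}\Big(\frac{C_2\varepsilon^2}{1-\sigma}-\frac1\sigma\Big)+C_1\delta^{-\beta}I\\
&\le-\tfrac12f(b)+C_1\delta^{-\beta}I .
\end{aligned}
$$
Thus $M=d^\beta f(b)\le2C_1\varepsilon^{-\beta}I$. Since $h\ge\frac12$ on $B_{R/2}(x_0)$, estimate (9) yields
$$
\sup_{B_{R/2}(x_0)}f\le2^\beta M\le2^{\beta+1}C_0C_1\varepsilon^{-\beta}\inf_{B_{R/2}(x_0)}f.\qquad\blacksquare
$$

## 4. Condition (i) implies condition (ii)

This section only reconciles the two definitions of $H^\sigma f$, so that nothing need be quoted from [ST].

We use the standard fact that $\mathcal S=\bigcap_k\operatorname{Dom}H^k$, with its topology given by the increasing norms $\|H^k\phi\|_2$ [ReS, Appendix to §V.3]. Hence $H^\sigma$ is continuous on $\mathcal S$. As in [ST], it acts on tempered distributions by $\langle H^\sigma f,\phi\rangle=\langle f,H^\sigma\phi\rangle$.

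Let $f\ge0$ satisfy (i). Testing against dilates of a bump function shows that $\int_{|z|<r}f$ grows at most polynomially in $r$. Mehler's formula also gives $G_t(x,z)\le(4\pi t)^{-n/2}e^{-|x-z|^2/4}$. So $T_tf(x)$ is finite and continuous on $(0,\infty)\times\mathbb R^n$, and $\sup_{t\ge1}T_tf(x_0)<\infty$.

Given a compact $K\subset B_R(x_0)$, choose $\chi\in C_c^\infty(B_R(x_0))$ with $0\le\chi\le1$ and $\chi=1$ on a $\delta$-neighbourhood of $K$, where $0<\delta\le1$. Apply (8) and contractivity to $\chi f$. Apply Lemma 3, with $B=B_R(x_0)$ and $a=x_0$, to $(1-\chi)f$. Together these give
$$|T_tf-f|\le C\min(t,1)\quad\text{on }K.$$
So the integral in (2) converges absolutely and defines a continuous function $g$ on $B_R(x_0)$.

Let $\phi\in C_c^\infty(B_R(x_0))$. The identity $\Gamma(-\sigma)\lambda^\sigma=\int_0^\infty(e^{-t\lambda}-1)\,d\mu$ and the spectral theorem give
$$\Gamma(-\sigma)H^\sigma\phi=\int_0^\infty(T_t\phi-\phi)\,d\mu.$$
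This integral converges in each of the norms above, since $\|H^k(T_t\phi-\phi)\|_2\le C_{k,\phi}\min(t,1)$. We may therefore pair with $f$ under the integral sign. By the symmetry of $G$ and Fubini's theorem,
$$
0=\Gamma(-\sigma)\langle f,H^\sigma\phi\rangle=\int_0^\infty\langle T_tf-f,\phi\rangle\,d\mu=\int g\phi .
$$
Since $g$ is continuous, it vanishes at every point of $B_R(x_0)$. This is (2), and the proof of Theorem 2 is complete. $\blacksquare$

## 5. A remark on Banach spaces

This remark is not needed above. It shows that the proof in Section 2 also recovers the known Banach space form of Theorem 1(a) and (b) ([GMS], [MS], [BS]), with no invertibility assumption.

Let $-L$ generate a uniformly bounded $C_0$-semigroup $T_t$ on a Banach space $X$. Following Balakrishnan [B], $L^\sigma$ is the closure of the operator $g\mapsto\Gamma(-\sigma)^{-1}\int_0^\infty(T_tg-g)\,d\mu$ on $\operatorname{Dom}L$. Define $P_s(y)$ by the first two integrals in (3). It commutes with $L^\sigma$, and (5) and smoothness hold as before. Only (6) needs a new justification.

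For $k\in L^1(0,\infty)$, extended by zero, write $[k]=\int_0^\infty k(t)T_t\,dt$. Then $T_\tau[k]=[k(\cdot-\tau)]$. If $k\in W^{1,1}(\mathbb R)$, as the weight of $P_s(y)$ is, it follows that $[k]X\subset\operatorname{Dom}L$ and
$$
L[k]=[k'],\qquad L^\sigma[k]=\Big[\frac1{\Gamma(-\sigma)}\int_0^\infty\big(k(\cdot-\tau)-k\big)\,d\mu(\tau)\Big],
$$
where the inner integral converges in $L^1$.

So each identity in (6) has the form $[k_1]=[k_2]$, with $k_1,k_2\in L^1$ independent of the semigroup. The scalar case $T_t=e^{-\lambda t}$, proved in Section 2, says that $k_1$ and $k_2$ have the same Laplace transform. Hence $k_1=k_2$, and (6) holds. The proofs of (a) and (b) now apply unchanged.
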